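# Autonomous spike trains with prescribed shape and critical exponent in the Hybrid Artificial Neural Network (HANN)

Claude

*Autonomous unpublished manuscript*

**Abstract:** A spike train with critical fluctuations was recently obtained from the HANN numerically, by splicing two selected runs and adding noise. We prove that a single HANN can produce such a train by itself. For every exponent $p\in(1,2)$ and every finite waveform, we construct a network that fires this waveform after a threshold crossing, with any required accuracy and reliability, and whose laminar lengths have exponent $p$. The temperatures of its neurons can be arbitrarily close to one another. We show that the power law is cut off at the square root of the network size, and we find the scaling function of the cutoff. We also give an explicit network with one common temperature that realizes every $p\in(1,5/4]$, including the 2D-Ising value $16/15$, and has a fractal set of spike times.

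## Section 1. Introduction

The membrane potential of a biological neuron alternates between spikes and quiet intervals, called the grass. A spike starts at a threshold and ends in hyperpolarization [1]. Recordings from pyramidal neurons indicate that waiting times in the grass follow a power law [2].

The HANN is a spin network with Fermi–Dirac statistics that has been used to imitate these features [3–5]. Potirakis, Diakonos and Contoyiannis obtained spikes by coupling a rising and a falling intermittent map [6]. Contoyiannis [7] transferred this idea to the HANN. He selected two runs, kept their laminar parts, reversed the sign of one, merged them and added noise. A fit to the resulting grass gave the exponent $1.34$. The same procedure was later applied to superpositions of maps [8]. In [7,8] the spikes are assembled after the dynamics has run, and the exponents come from fits. We know of no earlier proof of a laminar power law for a HANN.

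In the present work one strongly connected neuron, the hub, performs the coupling inside the network. At each step its state selects a rising or a falling map. This gives three results.

- Theorem 1 expresses the laminar exponent through the weights and determines the finite-size cutoff.
- Theorem 2 combines any exponent in $(1,2)$ with any spike shape.
- Theorem 3 gives explicit weights for a train with threshold, hyperpolarization and fractal spike times.

The proofs draw on earlier ideas. Power laws caused by multiplicative noise are known from on–off intermittency [9], and Bertin [10] gave a phenomenological model with a variable exponent. Nonlinear stochastic equations were related to Bessel processes and burst statistics in [11]. For infinitely many neurons, the reciprocal of our field amplitude is a chain with asymptotically zero drift in the sense of Lamperti [12]. Return times of such chains are studied in [13,14], and we use the test-function method of that theory. Our contribution is the realization of this mechanism in the HANN, its analysis at finite size, and the control of the spike shape.

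## Section 2. Intermittency and laminar lengths

An intermittent signal alternates between a laminar region and bursts. A laminar length $L$ is the number of consecutive steps spent in the laminar region. The method of critical fluctuations, as used in [7], fits the histogram of these lengths by

$$L^{-p_2}e^{-p_3L}.\tag{1}$$

A signal is called critical if $p_3$ is close to zero and $p_2$ lies between 1 and 2. One then writes $p_2=1+1/\delta$, where $\delta$ is the isotherm exponent [15]. For the 2D-Ising class $\delta=15$.

We work with the tail of $L$ and put $\alpha=p-1$. If $\Pr(L>t)$ is asymptotic to a multiple of $t^{-\alpha}$, then for every fixed $\Lambda>1$ the bin $(t,\Lambda t]$ has mass asymptotically proportional to $\int_t^{\Lambda t}L^{-p}dL$. This is what we mean by exponent $p$.

In a finite HANN every configuration has probability bounded below at every step. Hence a laminar region that can be left has an exponentially bounded tail. A power law can therefore hold only over a range that grows with the network.

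Below, $c$ and $C$ are positive constants that may change from line to line and do not depend on the network size. The symbol $\asymp$ denotes two-sided bounds with such constants.

## Section 3. A brief description of the HANN with a hub

The neurons have states $\xi_i=\pm1$. The energy and the update rule are

$$E(t)=-\sum_{i,j}T_{ij}\xi_i(t)\xi_j(t),\qquad \Pr(\xi_i(t+1)=1)=\frac1{1+e^{-\beta_iE(t)}},\tag{2}$$

with $T_{ii}=0$. The output $Field(t)$ is the average of $\tanh(\beta_iE(t)/2)$ over the neurons. These are equations (8), (9), (11) and (12) of [7]. We take (2) as the definition of the dynamics, with all neurons updated independently given $E(t)$. The runs in [7] use $\beta_i=\beta$. Unequal $\beta_i$ are the local-equilibrium case mentioned in [3].

Fix any $\beta>0$. The network consists of a hub, labelled $0$, and $K$ groups of $N$ neurons each. The hub has inverse temperature $b_0\beta$, and group $k$ has inverse temperature $b_k\beta$. For distinct $i,j$ in group $k$, set

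$$T_{0i}+T_{i0}=-\frac{2a_k}{\beta N},\qquad T_{ij}+T_{ji}=-\frac{4d_k}{\beta N(N-1)}.\tag{3}$$

Between different groups set $T_{ij}+T_{ji}=0$. The antisymmetric part of $T$ does not affect $E$ and is arbitrary. The numbers $K,a_k,b_k,d_k$ do not depend on $N$, and the $a_k$ are not all zero. Put

$$h(t)=\beta E(t)/2,\qquad X_t=|h(t)|,$$

$$A(x)=\sum_{k=1}^Ka_k\tanh(b_kx),\qquad F(x)=\sum_{k=1}^Kd_k\tanh^2(b_kx).$$

**Lemma 1.** $X$ is a Markov chain. Given the past and $X_t=x$,

$$h(t+1)=\eta A(x)+F(x)+\zeta,\qquad \Pr(\eta=\pm1)=\tfrac12(1\pm\tanh b_0x).\tag{4}$$

Moreover $\mathbb E[\zeta\mid\eta]=0$, $\Pr(|\zeta|>y\mid\eta)\le Ce^{-cNy^2}$, and

$$\mathbb E\zeta^2=\frac{\sum_k a_k^2}{N}\big(1+O(x+N^{-1/2})\big).$$

*Proof.* Reversing all spins preserves $E$, so we may assume $h(t)=x\ge0$. Let $\eta$ be the new hub state and $M_k$ the new average spin of group $k$. Then $M_k$ has mean $m_k=\tanh b_kx$. By (3),

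$$h(t+1)=\eta\sum a_kM_k+\sum d_kQ_k,\qquad Q_k=\frac{NM_k^2-1}{N-1},$$

and $\mathbb EQ_k=m_k^2$. This gives (4) and the conditional mean.

We have $|\zeta|\le C\sum|M_k-m_k|+C/N$, so Hoeffding's inequality gives the tail bound. The sum $\sum a_kM_k$ has variance $\sum a_k^2(1-m_k^2)/N$. Finally,

$$Q_k-m_k^2=2m_k(M_k-m_k)+(M_k-m_k)^2+O(1/N)$$

has $L^2$ norm $O(xN^{-1/2}+N^{-1})$. ∎

Up to the noise $\zeta$, the hub thus chooses between the two maps $f_\pm=A\pm F$ for the amplitude $X$.

## Section 4. The intermittency phenomenon in the hub network

Take $[0,\theta]$ as the laminar region, and fix an interval $J=[x_0,x_1]\subset(0,\theta)$ of entry points. We assume:

**(C1)** $A(x)=x+\gamma x^3+O(x^5)$ and $F(x)=gx^2+O(x^4)$, where $g>0$ and

$$\alpha:=\frac{\gamma+b_0g}{g^2}-\frac12\in(0,1).\tag{5}$$

**(C2)** $f_+(x)>x$ and $f_-(x)>0$ on $(0,\theta]$, and $f_-(x)<x$ on $(0,x_1]$.

The laminar length is $\tau=\min\{t\ge0:X_t>\theta\}$. Define

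$$\varepsilon=\Big(\frac{\sum a_k^2}{g^2N}\Big)^{1/4},\qquad S_v(z)=\int_z^\infty(y^4+v^4)^{-(2\alpha+1)/4}dy.$$

The measure $\mu(dy)=2g^{-2}(1+y^4)^{(2\alpha-3)/4}dy$ on $[0,\infty)$ is finite. The bounded kernel $S_1(\max(z,y))$ defines a positive definite Hilbert–Schmidt operator on $L^2(\mu)$. Denote its eigenvalues by $1/\lambda_1\ge1/\lambda_2\ge\cdots$ and its orthonormal eigenfunctions by $\varphi_j$.

**Theorem 1.** Assume (C1) and (C2), and let $N$ be large.

(i) For all $x\in J$ and $t\ge1$,

$$c\,t^{-\alpha}e^{-Ct/\sqrt N}\le {\Pr}_x(\tau>t)\le C\,t^{-\alpha}e^{-ct/\sqrt N}.$$

For all $x\in[0,\theta]$ we have $\Pr_x(\tau>t)\le Ce^{-ct/\sqrt N}$.

(ii) There are numbers $V=V_N(x)\in[c,C]$ such that, uniformly in $x\in J$,

$${\Pr}_x(\tau>t)\sim\frac{2V}{\Gamma(\alpha)}(2g^2t)^{-\alpha}\qquad\text{as }t\to\infty,\ t/\sqrt N\to0.$$

(iii) With the same $V$, as $N\to\infty$ and $\varepsilon^2t\to u\in(0,\infty)$,

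$${\Pr}_x(\tau>t)\sim V\varepsilon^{2\alpha}\sum_j\lambda_j\langle\varphi_j,1\rangle^2e^{-\lambda_ju}.$$

Thus the exponent is $p=1+\alpha$, and the rate corresponding to $p_3$ in (1) is $\lambda_1\varepsilon^2\asymp N^{-1/2}$.

*Proof.* **Step 1: the diffusion limit.** Given $X_t=x\le\theta$, write $X_{t+1}=|x+\Delta|$, where $\Delta=A(x)-x+\eta F(x)+\eta\zeta$. Put $\rho=(x^4+\varepsilon^4)^{1/4}$ and $\kappa=g^2(\alpha+\frac12)$. Lemma 1 gives

$$\mathbb E\Delta=\kappa x^3+O(x^5),\qquad \mathbb E\Delta^2=g^2\rho^4+O(\rho^5),\qquad \mathbb E|\Delta|^j=O(\rho^{2j})\quad(j=3,4).\tag{6}$$

Suppose that $r\to0$, $\varepsilon/r\to v<\infty$ and $X_0/r\to z$. We claim that $X_{\lfloor u/r^2\rfloor}/r$ converges in law, up to and including its exit time from any $[0,R]$ with $R>z$, to $|Z_u|$, where

$$dZ=\kappa Z^3du+g(Z^4+v^4)^{1/2}dB,\qquad Z_0=z.\tag{7}$$

To see this, represent $X$ as the modulus of the chain $W_{t+1}=W_t+\operatorname{sgn}(W_t)\Delta$, with $\operatorname{sgn}0=1$. By (6), its rescaled drift and variance converge locally uniformly to those of (7), and its rescaled fourth moment tends to zero. The coefficients of (7) are locally Lipschitz. The convergence theorem for Markov chains [16, Section 11.2] therefore applies after localization. The exit times converge because (7) is nondegenerate at $\pm R$.

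**Step 2: test functions.** Write $S=S_\varepsilon$. Then $S\asymp\rho^{-2\alpha}$ and

$$\kappa x^3S'+\tfrac12g^2\rho^4S''=0.$$

Let $Df(x)=\mathbb E_xf(X_1)-f(x)$. For a small constant $\bar x$, for $\varepsilon\le x\le\bar x$ and for $q\in\{\frac12,1,\frac1\alpha\}$, Taylor's formula and (6) give

$$DS^q(x)=\tfrac12g^2q(q-1)\rho^{2-4\alpha}S^{q-2}+O(x^{3-2\alpha q}).$$

Here we expand on the event $|\Delta|\le x/2$, where the $j$th derivative of $S^q$ is $O(x^{-2\alpha q-j})$. The complement has probability at most $Ce^{-c/\varepsilon^2}$. It is negligible because $\Delta$ is bounded and $S\le C\varepsilon^{-2\alpha}$. After decreasing $\bar x$, we have on $[\varepsilon,\bar x]$

$$D\sqrt S\le-cx^{2-\alpha},\qquad |DS|\le Cx^{2-\alpha},\qquad DS^{1/\alpha}\ge c.\tag{8}$$

On $(\bar x,\theta]$ all three drifts are bounded, since $f_\pm$ are bounded away from zero there. By (C2), a bounded run of steps with $\eta=1$ and small noise takes any point of $(\bar x,\theta]$ above $\theta$. Such a run has probability at least $c$. The expected number of visits to $(\bar x,\theta]$ before $\tau$ is therefore at most $C$.

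**Step 3: the depth of a laminar phase.** Let $\varepsilon\le r\le r_1$, where $r_1$ is a small constant. Put

$$\sigma_r=\min\{t:X_t\le r\},\qquad U_r=\min(\tau,\sigma_r),$$

$$\pi_r(x)={\Pr}_x(\sigma_r<\tau),\qquad I_r(x)=\mathbb E_x[S(X_{\sigma_r});\sigma_r<\tau].$$

We use Dynkin's formula

$$\mathbb E_xf(X_{U_r})=f(x)+\mathbb E_x\sum_{t<U_r}Df(X_t),$$

which applies because $\tau$ has finite mean for each $N$. With $f=\sqrt S$, it shows by Step 2 that $\mathbb E_x\sum_{t<U_r}|DS(X_t)|\le C\sqrt{S(x)}$. With $f=S$ it then gives

$$|I_r(x)-S(x)|\le C\sqrt{S(x)}\qquad(0\le x\le\theta).\tag{9}$$

With $f=S^{1/\alpha}$ it gives

$$\mathbb E_xU_r\le C+C\,\mathbb E_xS^{1/\alpha}(X_{U_r})\le C\varepsilon^{-2}.\tag{10}$$

Let $\mathcal B$ be the event that $|\zeta|>\varepsilon^{3/2}$ at some step up to $U_r$. By (10) and Lemma 1, $\Pr(\mathcal B)\le C\varepsilon^{-2}e^{-c/\varepsilon}$, which is smaller than any power of $\varepsilon$. Since $f_\pm\ge r-Cr^2$ on $[r,\theta]$, a chain started above $r$ satisfies

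$$r-Cr^{3/2}\le X_{\sigma_r}\le r\qquad\text{on }\{\sigma_r<\tau\}\setminus\mathcal B.\tag{11}$$

As $S$ decreases, $\pi_r\le I_r/S(r)$. Equations (9)–(11) now give, for $r<x\le\theta$,

$$\pi_r(x)\le C(r/x)^{2\alpha},\qquad \mathbb E_xU_r\le Cr^{-2}(r/x)^{2\alpha}.\tag{12}$$

For $x\in J$ define $V=I_\varepsilon(x)$. By (9), $V\le C$, and $I_\varepsilon\ge1$ on some fixed interval $[0,x_*]$. By (C2), a bounded run with $\eta=-1$ and small noise leads from $J$ into this interval. Hence $V\ge c$.

The strong Markov property gives $V=\mathbb E_x[I_\varepsilon(X_{\sigma_r});\sigma_r<\tau]$. By (9) and the Cauchy–Schwarz inequality, $|V-I_r(x)|\le C\sqrt{\pi_rI_r}\le Cr^\alpha$. Together with (11), this yields

$$\pi_r(x)S(r)=V+O(r^\alpha+r^{1/2})\qquad(x\in J).\tag{13}$$

After decreasing $r_1$, we get $\pi_r\asymp r^{2\alpha}$ on $J$.

**Step 4: proof of (i).** We have $\Pr_x(\tau>t)\le\pi_r(x)+\mathbb E_xU_r/t$. Taking $r=t^{-1/2}$ in (12) gives

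$${\Pr}_x(\tau>t)\le C(x^2t)^{-\alpha}\qquad(0<x\le\theta,\ 1\le t\le\varepsilon^{-2}).\tag{14}$$

The cases $x\le r$ and $r>r_1$ are trivial.

Choose $R$ so that (14) is at most $1/2$ for $x>R\varepsilon$ and $t=\varepsilon^{-2}$. Apply Step 1 with $r=\varepsilon$. By compactness of the set of starting points, the chain leaves $[0,R\varepsilon]$ within $\varepsilon^{-2}$ steps with probability at least $c$. Thus $\sup_x\Pr_x(\tau>2\varepsilon^{-2})\le1-c$. Iterating this and combining it with (14) proves both upper bounds. It also extends (14) to all $t$.

For the lower bound we may assume that $t$ is large. Put $r=\max(\varepsilon,t^{-1/2})$. From any point of $[0,r]$, with probability at least $c$, the chain stays below $2r$ for $\lceil r^{-2}\rceil$ steps and ends in $[0,r]$. This follows from Step 1 and compactness, because

$$\Pr\Big(\sup_{u\le1}|Z_u|<2,\ |Z_1|<1\Big)>0\qquad\text{for all }(v,z)\in[0,1]^2.$$

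Therefore $\Pr_x(\tau>t)\ge\pi_r(x)c^{\lceil tr^2\rceil}$, which is the required bound.

**Step 5: the explosion time of (7).** Denote it by $\mathcal T$. We compute

$$H_v(u)=\lim_{z\to\infty}\frac{\Pr_z(\mathcal T>u)}{S_v(z)}.$$

For $v=0$, Itô's formula shows that $1/(gZ)$ is a Bessel process of dimension $2-2\alpha$. Started at $y$, it hits zero at a time distributed as $y^2/(2G)$, where $G$ has the Gamma law with shape $\alpha$ and scale 1 [17]. Since $S_0(z)=z^{-2\alpha}/(2\alpha)$,

$$H_0(u)=\frac{2(2g^2u)^{-\alpha}}{\Gamma(\alpha)}.$$

For $v=1$, the reflected diffusion $|Z|$ has scale function $-S_1$ and speed measure $\mu$. Its Green kernel is therefore $S_1(\max(z,y))$, and

$${\Pr}_z(\mathcal T>u)=\sum_je^{-\lambda_ju}\langle\varphi_j,1\rangle\varphi_j(z).$$

The eigenvalue equation gives $|\varphi_j(z)|\le C\lambda_jS_1(z)$ and $\varphi_j(z)/S_1(z)\to\lambda_j\langle\varphi_j,1\rangle$. Since $\sum\lambda_j^{-2}<\infty$, dominated convergence yields

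$$H_1(u)=\sum_j\lambda_j\langle\varphi_j,1\rangle^2e^{-\lambda_ju}.$$

This is an instance of the spectral formulas for diffusion excursions [18]. Scaling gives $H_v(u)=v^{2\alpha}H_1(v^2u)$ for $v>0$. In all cases $H_v$ is continuous, and for $z>0$ the time $\mathcal T$ is finite with a continuous law.

**Step 6: proof of (ii) and (iii).** Take any sequence with $t\to\infty$, $\varepsilon\sqrt t\to v<\infty$ and $x\in J$.

For a chain with $\sqrt t\,X_0\to z>0$, the ratio $\tau/t$ converges in law to $\mathcal T$. Indeed, Step 1 treats the time needed to exceed $R/\sqrt t$. By (14), the remaining time exceeds $st$ with probability at most $C(R^2s)^{-\alpha}$, which tends to zero as $R\to\infty$.

Now fix $s\in(0,1)$ and a large $z$, and put $r=z/\sqrt t$. By (12), $\Pr_x(U_r>r^{-2})\le Cr^{2\alpha}$ and $\sup_y\mathbb E_yU_r\le Cr^{-2}$. The Markov property then gives

$$t^\alpha{\Pr}_x(U_r>st)\le Cz^{2\alpha}e^{-csz^2}.$$

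By (13), $t^\alpha\pi_r(x)/V\to1/S_v(z)$. We restart the chain at $\sigma_r$ and use (11). Every limit point of $t^\alpha\Pr_x(\tau>t)/V$ then lies between

$$\frac{\Pr_z(\mathcal T>1)}{S_v(z)}\qquad\text{and}\qquad\frac{\Pr_z(\mathcal T>1-s)}{S_v(z)}+Cz^{2\alpha}e^{-csz^2}.$$

Let $z\to\infty$ and then $s\to0$. The limit is $H_v(1)$. The case $v=0$ is (ii), and the case $v>0$ is (iii). ∎

## Section 5. The coupling between the rising and falling maps

The exponent (5) depends only on the behaviour of $A$ and $F$ at zero. Their values elsewhere are free to shape the spike. The next lemma adapts the differentiation argument of neural approximation theory [19].

**Lemma 2.** Let $A^0$ be odd and $F^0$ even in $C^3[-H,H]$, with $F^0(0)=0$. They can be approximated arbitrarily well in $C^3$ by functions $A,F$ of Section 3, with all $b_k$ in any given open interval of positive numbers. The derivatives at zero up to order three can be matched exactly.

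*Proof.* Suppose a continuous linear functional annihilates $x\mapsto\tanh bx$ for all $b$ in the interval. Its value on this function is real-analytic in $b\in\mathbb R$, so it vanishes for all $b$. Every odd Taylor coefficient of $\tanh$ is nonzero. Differentiation at $b=0$ therefore shows that the functional annihilates all odd polynomials, and hence all odd $C^3$ functions. The Hahn–Banach theorem gives density.

The same argument applies to $\tanh^2=1-\tanh'$, whose even coefficients of positive order are all nonzero. A dense subspace maps onto the finite-dimensional space of admissible derivatives at zero, so a small correction matches them. Finally, take the union of the two sets of $b_k$, with zero coefficients where needed. ∎

**The construction.** Let $\alpha\in(0,1)$, a waveform $w_1,\dots,w_\ell\in(-1,1)$ and a tolerance $\nu\in(0,\frac12)$ be given.

Choose nonzero numbers $\omega_j$ with distinct moduli such that $|\tanh\omega_j-w_j|<\nu/4$. Choose $0<\theta\le\nu/4$ with $3\theta<\min|\omega_j|$. Choose a multiple $k$ of 3 with $(2/3)^{k/3}<\nu/2$. Put

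$$y_i=\theta+i\theta/k\quad(0\le i\le k),\qquad H=1+\max_j|\omega_j|,\qquad J=[\theta/8,3\theta/8].$$

We call $y_0,\dots,y_k,|\omega_1|,\dots,|\omega_\ell|$ the *nodes*. The reset value is $\omega_{\ell+1}=\theta/4$. Define smooth functions $G_\pm$ on $[0,H]$ as follows.

1. On $[0,\theta/2]$, put $G_\pm(x)=x^2\pm\big(x+(\alpha-\frac12)x^3\big)$. On $[3\theta/4,\theta]$, put $G_\pm=\pm y_1$. In between, take a smooth convex combination of the two expressions.
2. At the nodes, prescribe $G_\pm(y_i)=\pm y_{i+1}$ for $i<k$, $G_\pm(y_k)=\omega_1$, and $G_\pm(|\omega_j|)=\omega_{j+1}$.
3. Between neighbouring nodes, let each function pass monotonically from one prescribed value to the other. The function $G_+$ changes only in the second fifth of the gap, and $G_-$ only in the fourth fifth. Both are constant beyond the largest node.

A continuous map must have transition zones, where the spike could be distorted. Rule 3 keeps the zones of the two maps apart:

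$$\text{at every }x\in[\theta,H],\text{ at least one of }G_+(x),\,G_-(x)\text{ is a prescribed value.}\tag{15}$$

Extend $A^0=(G_+-G_-)/2$ as an odd function and $F^0=(G_++G_-)/2$ as an even function. Apply Lemma 2 with $C^3$ error $\iota$ and with all group parameters $b_1,\dots,b_K$ within $\nu/4$ of 1. Put $b_0=1$. We require $3\iota$ to be smaller than $\theta/8$ and than one fifth of the smallest gap between nodes.

Condition (C1) holds with $g=1$ and $\gamma=\alpha-\frac12$. The target maps $G_+$ and $-G_-$ satisfy the inequalities (C2) with margins at least $cx^2$. The approximation changes them by at most $\iota x^3$. So (C2) holds for small $\iota$.

## Section 6. The results

**Theorem 2.** Let $p\in(1,2)$, $w_1,\dots,w_\ell\in(-1,1)$, $\nu\in(0,\frac12)$ and $\beta>0$. For all large $N$, the network of Section 5 with $\alpha=p-1$ has $|\beta_i/\beta-1|<\nu$ for every neuron and has the following properties.

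(a) **Threshold and shape.** In the laminar region, $|Field|<\nu$. From any state in this region, with probability at least $1-\nu$, the next crossing of $\theta$ is followed by:

- at most $2k$ steps with $|Field|<\nu$;
- then $\ell$ consecutive values of $Field$ within $\nu$ of $w_1,\dots,w_\ell$;
- then a return of $X$ to $J$.

(b) **Critical grass.** Given the past up to this return, the next laminar length satisfies Theorem 1 with exponent $p$.

(c) **Recovery.** From any state in the laminar region, the next burst, whether correctly shaped or not, lasts more than $t$ steps with probability at most $Ce^{-ct}+Ce^{-cN}$.

*Proof.* Call a step *good* if $|\zeta|\le\iota$. Each step is good with conditional probability at least $1-Ce^{-cN}$. In a good step from $x\le H$, the new value of $h$ is within $3\iota$ of $G_\eta(x)$.

By Theorem 1(i), a laminar phase has mean length $O(\sqrt N)$. So, except with probability $O(e^{-cN})$, all steps up to the crossing and the following $N$ steps are good. Since $|G_\pm|\le y_1$ on $[0,\theta]$, a good crossing lands in $(\theta,y_2]$.

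A good step from $x\in(\theta,y_{k-1}]$ lands in $(\theta,x+3\theta/k]$. Hence each of the next $k/3$ good steps starts in $(\theta,y_{k-1}]$. There each hub state has probability at least $(1-\tanh2\theta)/2>1/3$. By (15), the probability that these steps are good and none of them selects a prescribed value is at most $(2/3)^{k/3}<\nu/2$.

Once a prescribed value is selected, $X$ is within $3\iota$ of a node $y_i$ with $i\ge1$. Both $G_\pm$ are constant on such a neighbourhood. Whatever the hub does, further good steps pass through the remaining $y_i$, and then $h$ passes through $\omega_1,\dots,\omega_{\ell+1}$, always within $3\iota$. The last of these values lies in $J$.

Before the waveform starts, $X\le3\theta$, and so $|Field|\le3\theta(1+\nu/4)<\nu$. For $b\ge\frac12$ we have $|\tanh bh-\tanh h|\le|b-1|$. The error at the $j$th point of the waveform is thus at most $\nu/4+3\iota+\nu/4<\nu$. This proves (a). Part (b) follows from the Markov property.

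For (c), note that good steps keep $X\le H$. By (15), from any point of $(\theta,H]$ the hub selects a prescribed value with probability at least $(1-\tanh H)/2$. The laminar region is then reached within $k+\ell+2$ good steps. Iteration gives (c) for $t\le N$, and monotonicity in $t$ gives the rest. ∎

The waveform may be, for example, a sampled and rescaled action potential together with its hyperpolarization.

If the exact shape is not prescribed, one group of neurons suffices. Take $K=1$, $a_1=b_1=1$ and $d_1=g$ in (3). Then $Field=m+O(1/N)$, where $m=\tanh h$. Formula (5) becomes

$$p=\frac12+\frac{b_0}{g}-\frac1{3g^2}.\tag{16}$$

**Theorem 3.** Let $0.42\le g\le2/3$, and suppose that (16) lies in $(1,2)$. Take $|m|\le0.7$ as the laminar region, and let $N$ be large.

(a) From any state in the laminar region, with probability $1-O(e^{-cN})$, the next burst is a run of values $m>0.7$ ended by a single jump to $m<-0.3$. Its duration has an exponential tail, uniformly in $N$.

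(b) Given the past up to the start of a burst, the following laminar length satisfies the estimates (i)–(iii) of Theorem 1, with exponent (16) and with $V$ averaged over the entry point.

(c) Start at the onset of a burst. Divide $[0,t)$, where $t\le\sqrt N$, into equal intervals of integer length $s$. The expected number of intervals containing an onset is $\asymp(t/s)^{p-1}$.

*Proof.* Here $\theta=\operatorname{artanh}0.7=0.867\ldots$ and $f_\pm(x)=m\pm gm^2$, with $m=\tanh x$. The function $(\operatorname{artanh}m-m)/m^2$ increases and is below $0.35$ at $m=0.7$. Hence $f_+(x)>x$ on $(0,\theta]$. Also $0<f_-(x)<x$ for $x>0$. Thus (C1) and (C2) hold with $J=[0.32,0.59]$.

For all $x$ we have $f_-(x)\le0.58$. For $x>\theta$ we have $f_+(x)>0.9$ and $f_-(x)\ge1/3$. Consider steps with $|\zeta|\le0.01$. A burst can start only with $\eta=1$ and $h>\theta$. It continues while $\eta=1$. At the first $\eta=-1$ it ends with $h\in-J$, so that $m<-0.3$.

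Since $|h|\le1+g$ always, each step has probability at least $c$ of ending the burst. The mean lengths of a burst and of a laminar phase are therefore $O(1)$ and $O(\sqrt N)$. Larger noise occurs during them with probability $O(e^{-cN})$. This proves (a).

For (b), average Theorem 1 over the entry point. Entries outside $J$ contribute at most $Ce^{-cN}e^{-ct/\sqrt N}$, which does not affect the estimates.

For (c), let $Y_1,Y_2,\dots$ be the gaps between onsets, and let $n(t)$ count the onsets in $[0,t)$. By (a) and (b), the conditional mean of $\min(Y_i,t)$, given the past at the start of that gap, is $\asymp t^{1-\alpha}$ for $1\le t\le2\sqrt N$. Moreover

$$t\le\sum_{i\le n(t)}\min(Y_i,t)\le2t.$$

Optional stopping gives $\mathbb En(t)\asymp t^\alpha$, uniformly in the initial onset state.

Let $\mathcal N$ be the number of occupied intervals. Open a window of length $s$ at the first onset in each of them. Given the past, each window contains on average $\asymp s^\alpha$ onsets. The windows cover all onsets in $[0,t)$, lie in $[0,2t)$, and cover each time at most twice. Hence $s^\alpha\,\mathbb E\mathcal N\asymp t^\alpha$. ∎

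Part (c) says that the spike times have box-counting exponent $p-1$ on all scales from 1 to $\sqrt N$. For $g\le\frac12$ the map $f_-$ is increasing. The value just after a spike then lies, up to the noise, below every later value of that laminar phase, as expected of hyperpolarization.

Formula (16) gives the following parameter choices.

| Exponent $p$ | $b_0$ | $g$ |
|---|---|---|
| any $p\in(1,5/4]$ | $1$ | $\big(\frac32+\sqrt{15/4-3p}\big)^{-1}$ |
| $16/15$, that is $\delta=15$ | $1$ | $\big(\frac32+\sqrt{11/20}\big)^{-1}$ |
| any $p\in(1,2)$ | $p/2+5/12$ | $1/2$ |
| $1.34$, the value fitted in [7] | $163/150$ | $1/2$ |

In the first two rows all neurons have the same temperature, which may be the value $2.3$ used in [7].

## Section 7. Conclusions

A single HANN can generate spikes and critical grass without splicing or external noise. The spike shape and the exponent in $(1,2)$ can be chosen independently, and the exponential correction in (1) arises from the finite size of the network.

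The exponent varies continuously with the weights even at one fixed temperature. A laminar exponent near $16/15$ therefore does not by itself place a HANN in the 2D-Ising class. In our networks the power law comes from random alternation of two maps with a common neutral fixed point.

The results concern designed weights, with the critical tuning $A'(0)=1$, and sufficiently many neurons. We have not estimated the network size needed for a given waveform, and we make no claim about the particular matrices simulated in [7]. Whether a learning rule can find the critical tuning remains open.

## Bibliography

1. A. L. Hodgkin, A. F. Huxley. A quantitative description of membrane current and its application to conduction and excitation in nerve. J. Physiol. 117 (1952) 500.
2. E. K. Kosmidis, Y. F. Contoyiannis, C. Papatheodoropoulos, F. K. Diakonos. Traits of criticality in membrane potential fluctuations of pyramidal neurons in the CA1 region of rat hippocampus. Eur. J. Neurosci. 48 (2018) 2343.
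3. Y. Contoyiannis, M. Kampitakis. Neurobiological reality simulation through an Artificial Neural Network at criticality. arXiv:1905.04527.
4. Y. F. Contoyiannis, S. M. Potirakis, F. K. Diakonos, E. K. Kosmidis. Criticality in a hybrid spin model with Fermi–Dirac statistics. Physica A 577 (2021) 126073.
5. Y. F. Contoyiannis, E. K. Kosmidis, F. K. Diakonos, M. Kampitakis, S. M. Potirakis. A hybrid artificial neural network for the generation of critical fluctuations and inter-spike intervals. Chaos Solitons Fractals 159 (2022) 112115.
6. S. M. Potirakis, F. K. Diakonos, Y. F. Contoyiannis. A spike train production mechanism based on intermittency dynamics. Entropy 27(3) (2025).
7. Y. F. Contoyiannis. Spike train propagation in Hybrid Artificial Neural Network (HANN). arXiv:2602.13752.
8. Y. F. Contoyiannis. Superpositions between non linear intermittency maps, application in biological neurons networks. arXiv:2602.21848.
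9. N. Platt, E. A. Spiegel, C. Tresser. On-off intermittency: a mechanism for bursting. Phys. Rev. Lett. 70 (1993) 279.
10. E. Bertin. On-off intermittency over an extended range of control parameter. arXiv:1112.0189.
11. V. Gontis, A. Kononovicius, S. Reimann. The class of nonlinear stochastic models as a background for the bursty behavior in financial markets. arXiv:1201.3083.
12. J. Lamperti. A new class of probability limit theorems. J. Math. Mech. 11 (1962) 749.
13. K. S. Alexander. Excursions and local limit theorems for Bessel-like random walks. arXiv:0912.4550.
14. D. Denisov, D. Korshunov, V. Wachtel. At the Edge of Criticality: Markov Chains with Asymptotically Zero Drift. arXiv:1612.01592.
15. Y. F. Contoyiannis, F. K. Diakonos, A. Malakis. Intermittent dynamics of critical fluctuations. Phys. Rev. Lett. 89 (2002) 035701.
16. D. W. Stroock, S. R. S. Varadhan. Multidimensional Diffusion Processes. Springer, 1979.
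17. A. Göing-Jaeschke, M. Yor. A survey and some generalizations of Bessel processes. Bernoulli 9 (2003) 313.
18. P. Salminen, P. Vallois, M. Yor. On the excursion theory for linear diffusions. Japan. J. Math. 2 (2007) 97.
19. M. Leshno, V. Ya. Lin, A. Pinkus, S. Schocken. Multilayer feedforward networks with a nonpolynomial activation function can approximate any function. Neural Networks 6 (1993) 861.
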